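\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\enh}{\mathrm{e}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Ka}{\mathrm{Ka}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
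\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Springer fibres and non-singular representations]{Springer fibres, non-singular representations and $L$-packets: a short proof of a theorem of Aubert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a tamely ramified reductive $p$-adic group whose Weyl group has order prime to $p$. Assuming certain properties of Kaletha's correspondence, Aubert proved that the members of a compound $L$-packet with non-singular supercuspidal support are indexed by the enhancements that come from a Springer fibre.

We give a simpler proof under the same hypotheses. It starts from the definition of the cuspidal support, and rests on an inclusion between two varieties and a dimension count. We also determine the inner twists on which a given packet has a non-singular member.
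\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group $\bG$ over a non-archimedean local field of residual characteristic $p$. The members of one $L$-packet of $G$ may have very different supercuspidal supports, and one would like to read these supports off the dual group. When $\bG$ is tamely ramified and its Weyl group has order prime to $p$, Kaletha \cite{Ka1} constructed the packets of the discrete parameters that are trivial on $\SL_2(\CC)$. Their members are the \textit{non-singular} supercuspidal representations.

In \cite{AMS}, Aubert, Moussaoui and Solleveld defined the cuspidal support of an enhanced $L$-parameter, building on work of Lusztig \cite{Lu}. Aubert and Xu \cite{AX} then gave conditions under which a correspondence for supercuspidal representations of Levi subgroups extends to Bernstein series. In this framework, Aubert \cite[\S4.5]{Au} showed that the members of a compound packet $\Pi_\varphi$ with non-singular support correspond to the enhancements of $\varphi$ that occur in the ordinary Springer correspondence. She deduced that every packet of the quasi-split form has such a member. Since then, Solleveld and Xu \cite{SX} have constructed a correspondence for all depth-zero representations with non-singular support, and Mishra \cite{Mi} has lifted it to certain blocks of positive depth.

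The geometric core of Aubert's theorem is that the unipotent element of a cuspidal support is trivial exactly for the pairs of Springer type. Her proof \cite[\S4.2]{Au} first classifies the cuspidal triples with trivial unipotent element. This uses Lusztig's theorem that cuspidal pairs are distinguished, together with Clifford theory for quasi-Levi subgroups and the vanishing of a $2$-cocycle. It then invokes the fact that the generalized Springer correspondence specializes to the ordinary one. In \cite[Lem.~15.1]{Mi}, supports on a maximal torus are treated through the Grothendieck--Springer map of a disconnected group.

In \S\ref{subsec:ord} we replace these steps by one observation. The cuspidal support is defined by the components of a prescribed dimension in a variety attached to a parabolic subgroup $\cP$. When the unipotent element is trivial, \textit{the prescribed dimension does not depend on $\cP$, and the variety grows as $\cP$ shrinks}. So $\cP$ can be replaced by a Borel subgroup, and the variety is then a bundle over the Springer fibre. No cuspidal triple has to be classified, and neither Springer correspondence is used. Apart from the results that define the maps in the statement, our only input is Steinberg's formula for the dimension of a Springer fibre.

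Aubert's theorem is proved as Theorem~\ref{thm:main}. As in \cite{Au}, it is conditional on properties of Kaletha's correspondence. Its printed formulation needs a small correction, explained in Remark~\ref{rem:statement}. The theorem and the criterion of Proposition~\ref{prop:key} are Aubert's, the link between the torus and Springer's pairs goes back to \cite{Lu}, and the varieties we use come from \cite{Lu,LS}. What we contribute is the direct argument and the complements in \S\ref{subsec:compl}.

\medskip
\noindent
{\bf Notations.} The local field is $F$, its Weil group is $W_F$, and $W_F':=W_F\times\SL_2(\CC)$. We write $G^*$ for the quasi-split inner form of $G$, and ${}^LG=G^\vee\rtimes W_F$ for the $L$-group. Let $G^\vee_{\mathrm{sc}}$ be the simply connected cover of the adjoint group $G^\vee_{\mathrm{ad}}$, and let $Z$ be the centre of $G^\vee_{\mathrm{sc}}$. For a Levi subgroup $L$ of $G$, put $W_G(L):=\mathrm{N}_G(L)/L$. If $u$ is an element of a complex algebraic group $\cG$, then $A_\cG(u)$ is the component group of its centralizer $\rZ_\cG(u)$. Representations are complex and are taken up to isomorphism.

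\section{Cuspidal supports and Springer fibres}

Throughout this section $\cG$ is a complex reductive group, not necessarily connected, and $\cH:=\cG^\circ$. We write $\fU_\enh(\cG)$ for the set of $\cG$-classes of pairs $(u,\rho)$, where $u\in\cH$ is unipotent and $\rho\in\Irr(A_\cG(u))$.

\subsection{The cuspidal support of a unipotent pair}\label{subsec:support}
We recall the definition from \cite[\S6]{Lu} and \cite[\S0.4]{LS}, in the form given in \cite[\S2]{AMS}. Take a parabolic subgroup $\cP=\cM\cU$ of $\cH$, with Levi factor $\cM$ and unipotent radical $\cU$, and unipotent elements $u\in\cH$ and $v\in\cM$. Put
\begin{equation}\label{eqn:Y}
\begin{aligned}
\cY^\cP_{u,v}&:=\{y\in\cH\,:\,y^{-1}uy\in v\,\cU\},\\
d^\cP_{u,v}&:=\tfrac12\bigl(\dim\rZ_\cH(u)+\dim\rZ_\cM(v)\bigr)+\dim\cU.
\end{aligned}
\end{equation}
The group $\rZ_\cH(u)\times\rZ_\cM(v)$ acts on $\cY^\cP_{u,v}$ by $(g,m)\cdot y=gym^{-1}$. Let $\sigma^\cP_{u,v}$ be the permutation representation of $A_\cH(u)\times A_\cM(v)$ on the irreducible components of dimension $d^\cP_{u,v}$. It is zero if there are none.

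A representation $\eta\in\Irr(A_\cH(u))$ is \textit{cuspidal} if it occurs in no $\sigma^\cP_{u,v}$ with $\cP\ne\cH$. For every $\eta\in\Irr(A_\cH(u))$ there are $\cP$, $v$ and a cuspidal $\epsilon\in\Irr(A_\cM(v))$ such that
\begin{equation}\label{eqn:support}
\eta\otimes\epsilon^*\ \text{ occurs in }\ \sigma^\cP_{u,v},
\end{equation}
and this condition determines $(\cM,v,\epsilon)$ up to $\cH$-conjugacy. This triple is the \textit{cuspidal support} of $(u,\eta)$.

For $(u,\rho)\in\fU_\enh(\cG)$, choose an irreducible constituent $\eta$ of the restriction of $\rho$ to $A_\cH(u)$. The cuspidal support of $(u,\rho)$ is constructed from that of $(u,\eta)$ by modifying $\cM$ and $\epsilon$, while $v$ is left unchanged (see \cite[\S5]{AMS}). Only $v$ will matter here. We denote it by $v(u,\rho)$; it is well defined up to $\cG$-conjugacy.

\subsection{Ordinary pairs}\label{subsec:ord}
The Springer fibre $\cB_u$ is the non-empty projective variety formed by the Borel subgroups of $\cH$ containing $u$. Steinberg's formula (\cite[Th.~4.6]{St}, or \cite[Cor.~3.3.24]{CG}) states that
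\begin{equation}\label{eqn:Steinberg}
\dim\cB_u=\tfrac12\bigl(\dim\rZ_\cH(u)-\rk\cH\bigr).
\end{equation}
The top cohomology group $V_u$ of $\cB_u$ is the permutation representation of $A_\cH(u)$ on the irreducible components of dimension $\dim\cB_u$.

\begin{defn}[{\cite[\S4.2]{Au}}]
A pair $(u,\rho)$ is \textit{ordinary} if an irreducible constituent of $\rho|_{A_\cH(u)}$ occurs in $V_u$. The ordinary pairs form the subset $\fU_\enh^\ord(\cG)$ of $\fU_\enh(\cG)$.
\end{defn}

The choice of constituent is immaterial, since the constituents are conjugate under $\rZ_\cG(u)$, which also acts on $\cB_u$. A non-zero permutation representation has a non-zero invariant vector, so
\begin{equation}\label{eqn:trivial}
(u,\rho)\text{ is ordinary whenever $\rho$ is trivial on $A_\cH(u)$.}
\end{equation}

\begin{prop}\label{prop:key}
A pair $(u,\rho)\in\fU_\enh(\cG)$ is ordinary if and only if $v(u,\rho)=1$.
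\end{prop}

\begin{proof}
Since $\dim\cH=\dim\cM+2\dim\cU$, the number $d^\cP_{u,1}$ is equal, for every $\cP$, to
\[d:=\tfrac12\bigl(\dim\rZ_\cH(u)+\dim\cH\bigr).\]
Let $B$ be a Borel subgroup of $\cH$. Its unipotent radical is its set of unipotent elements, so $\cY^B_{u,1}$ is the inverse image of $\cB_u$ under $y\mapsto yBy^{-1}$. This map is a $\rZ_\cH(u)$-equivariant locally trivial fibration, whose fibre $B$ is irreducible of dimension $\frac12(\dim\cH+\rk\cH)$. Hence it matches the irreducible components of $\cY^B_{u,1}$ with those of $\cB_u$, and \eqref{eqn:Steinberg} gives
\begin{equation}\label{eqn:Borel}
\dim\cY^B_{u,1}=d\qquad\text{and}\qquad\sigma^B_{u,1}\simeq V_u.
\end{equation}

Let $\eta$ be an irreducible constituent of $\rho|_{A_\cH(u)}$. Suppose that $\eta$ occurs in $V_u$, and let $\cT$ be a maximal torus of $B$. The trivial representation of $A_\cT(1)$ is cuspidal, as $\cT$ has no proper parabolic subgroup. By \eqref{eqn:Borel}, the triple $(\cT,1,1)$ satisfies \eqref{eqn:support}. So $v(u,\rho)=1$.

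Suppose that $v(u,\rho)=1$. Then $\eta$ occurs in $\sigma^\cP_{u,1}$ for some $\cP$. Choose $B\subset\cP$. The unipotent radical of $\cP$ lies in that of $B$, so $\cY^\cP_{u,1}$ is a closed $\rZ_\cH(u)$-stable subset of $\cY^B_{u,1}$. As $\dim\cY^B_{u,1}=d$, every $d$-dimensional component of $\cY^\cP_{u,1}$ is a component of $\cY^B_{u,1}$. Thus $\sigma^\cP_{u,1}$ embeds $A_\cH(u)$-equivariantly in $\sigma^B_{u,1}\simeq V_u$, and $\eta$ occurs in $V_u$.
\end{proof}

\section{Langlands correspondence and non-singular representations}

The first two subsections introduce the objects and the hypotheses that appear in the statement of the theorem.

\subsection{Enhanced $L$-parameters}\label{subsec:param}
We follow \cite[\S\S6--8]{AMS}. Given an $L$-parameter $\varphi\colon W_F'\to{}^LG$, project $\rZ_{G^\vee}(\varphi(W_F))$ to $G^\vee_{\mathrm{ad}}$, and let $\cG_\varphi$ be the inverse image of the result in $G^\vee_{\mathrm{sc}}$. It is a reductive group containing $Z$. We view $u_\varphi:=\varphi\left(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\right)$ as a unipotent element of $\cG_\varphi^\circ$. The \textit{enhancements} of $\varphi$ are the irreducible representations $\rho$ of the group $S_\varphi\simeq A_{\cG_\varphi}(u_\varphi)$. We write $\zeta_\rho$ for the character by which $Z$ acts on $\rho$.

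The group $\rZ_{G^\vee}(\varphi(W_F'))$ acts on $S_\varphi$ by inner automorphisms, and so does $\rZ_{\cG_\varphi}(u_\varphi)$. Therefore $\Irr(S_\varphi)$ indexes both the $G^\vee$-classes of enhanced parameters above the class of $\varphi$, and the elements of $\fU_\enh(\cG_\varphi)$ above the class of $u_\varphi$.

Kottwitz's isomorphism attaches to each inner twist of $G^*$ a character of $Z^{W_F}$. Fix an extension $\zeta$ to $Z$ of each of these characters, taking $\zeta=1$ for $G^*$. Let $\cZ$ be the set of these extensions, and let $G_\zeta$ be the inner twist labelled by $\zeta\in\cZ$. If $W_F$ acts trivially on $Z$, as it does for inner twists of split groups, then $\cZ=\Irr(Z)$. One may also take $\cZ=\Irr(Z)$ in general, listing an inner twist once for each extension. What follows is valid in either convention.

For $G=G_\zeta$, let $\Phi_\enh(G)$ be the set of $G^\vee$-classes of pairs $(\varphi,\rho)$ with $\zeta_\rho=\zeta$. The cuspidal support map of \cite[Def.~7.7]{AMS} is a map
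\[\Sc\colon\Phi_\enh(G)\longrightarrow\bigsqcup_L\Phi_{\enh,\cusp}(L)/W_G(L),\qquad(\varphi,\rho)\mapsto(L,\varphi_L,\rho_L).\]
Here $L$ runs over the conjugacy classes of Levi subgroups of $G$, and $\Phi_{\enh,\cusp}(L)$ is the set of cuspidal enhanced parameters of $L$ compatible with $\zeta$. By construction $\varphi_L$ is discrete, and $u_{\varphi_L}$ is conjugate to $v(u_\varphi,\rho)$. Since $\SL_2(\CC)$ is generated by the conjugates of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
\begin{equation}\label{eqn:SL2}
\varphi_L\text{ is trivial on }\SL_2(\CC)\iff v(u_\varphi,\rho)=1.
\end{equation}
The \textit{inertial class} $\fs^\vee$ of a cuspidal support is its class up to unramified twists. The series $\Phi_\enh^{\fs^\vee}(G)$ consists of the enhanced parameters whose cuspidal support lies in $\fs^\vee$.

\subsection{Bernstein series and Kaletha's correspondence}\label{subsec:hyp}
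From now on, $\bG$ splits over a tamely ramified extension and its Weyl group has order prime to $p$. Levi subgroups and inner twists inherit both properties.

Kaletha's correspondence $\cL_L^\Ka$ for a Levi subgroup $L$ of $G$ is a bijection from the set of non-singular irreducible supercuspidal representations of $L$ onto the set of elements of $\Phi_{\enh,\cusp}(L)$ that are trivial on $\SL_2(\CC)$. It is constructed in \cite{Ka1}; see \cite[\S4.6]{Ka2} for the passage from rigid enhancements to those used here. We fix the choices on which it depends.

Following \cite{Au}, we call $\pi\in\Irr(G)$ \textit{non-singular} if its supercuspidal support $\Sc(\pi)$ is. This property is constant on each Bernstein series $\Irr^\fs(G)$. Aubert's hypotheses are the following three.

\begin{itemize}
\item[\bf H1.] Each $\cL_L^\Ka$ is $W_G(L)$-equivariant.
\end{itemize}

The maps $\cL^\Ka_L$ then descend to a bijection $\kappa$, from the $G$-classes of non-singular supercuspidal pairs $(L,\sigma)$ onto the classes of cuspidal supports $(L,\varphi_L,\rho_L)$ with $\varphi_L$ trivial on $\SL_2(\CC)$.

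Let $\fs=[L,\sigma]_G$ be non-singular, and let $\fs^\vee$ be the inertial class of $\kappa(L,\sigma)$. By \cite[Th.~9.7 and~9.9]{So} and \cite[Th.~9.3]{AMS}, the sets $\Irr^\fs(G)$ and $\Phi_\enh^{\fs^\vee}(G)$ are in bijection with extended quotients, twisted by families of $2$-cocycles $\natural$ and ${}^L\natural$ respectively.

\begin{itemize}
\item[\bf H2.] We have ${}^L\natural_{\chi^\vee}=\natural_\chi$ for each unramified character $\chi$ of $L$, where $\chi^\vee$ is the parameter of $\chi$.
\end{itemize}

The \textit{induced map} of \cite[Th.~3.1.32]{AX} is the composite of these two bijections with the resulting identification of the two quotients. It is thus a bijection
\[\cL_G^\fs\colon\Irr^\fs(G)\longrightarrow\Phi_\enh^{\fs^\vee}(G),\qquad\pi\mapsto(\varphi_\pi,\rho_\pi).\]
(To identify the quotients, \cite{AX} asks that $\cL_L^\Ka$ commute with unramified twists. In \cite{Au}, as here, this is implicit in the existence of the induced maps. Our proof makes no other use of it.)

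\begin{itemize}
\item[\bf H3.] We have $\Sc\circ\cL^\fs_G=\kappa\circ\Sc$ for each non-singular $\fs$.
\end{itemize}

The non-singular members of the packet $\Pi_\varphi(G)$ are the non-singular $\pi$ for which $\varphi_\pi$ is conjugate to $\varphi$. The \textit{compound packet} is $\Pi_\varphi:=\bigsqcup_{\zeta\in\cZ}\Pi_\varphi(G_\zeta)$.

\subsection{The non-singular members of an $L$-packet}

\begin{theorem}[Aubert]\label{thm:main}
Let $\bG$ be split over a tamely ramified extension, with Weyl group of order prime to $p$, and assume {\bf H1}, {\bf H2} and {\bf H3} for the groups $G_\zeta$, $\zeta\in\cZ$. For every $L$-parameter $\varphi$, the map $\pi\mapsto(u_\varphi,\rho_\pi)$ is a bijection from the set of non-singular representations in $\Pi_\varphi$ onto
\begin{equation}\label{eqn:target}
\bigl\{(u,\rho)\in\fU_\enh^\ord(\cG_\varphi)\,:\,u\text{ is conjugate to }u_\varphi,\ \zeta_\rho\in\cZ\bigr\}.
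\end{equation}
The representations of $G_\zeta$ correspond to the pairs with $\zeta_\rho=\zeta$. In particular, $\Pi_\varphi(G^*)$ has a non-singular member.
\end{theorem}

\begin{proof}
Fix $G=G_\zeta$, and let $\cL$ be the union of the maps $\cL^\fs_G$ over the non-singular $\fs$. We check that $\cL$ is a bijection from the non-singular representations of $G$ onto
\[X:=\{x\in\Phi_\enh(G)\,:\,\Sc(x)\text{ lies in the image of }\kappa\}.\]
By {\bf H3}, it takes its values in $X$. If $\cL(\pi)=\cL(\pi')$, then $\Sc(\pi)=\Sc(\pi')$ by {\bf H3} and the injectivity of $\kappa$. So $\pi$ and $\pi'$ lie in one series, on which $\cL$ is injective. Finally, let $x\in X$, say $\Sc(x)=\kappa(L,\sigma)$, and take a representation $\pi_0\in\Irr^\fs(G)$ with support $(L,\sigma)$. By {\bf H3}, $x$ has the same cuspidal support as $\cL(\pi_0)$. Hence $x$ lies in $\Phi_\enh^{\fs^\vee}(G)$, which is the image of $\cL^\fs_G$.

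By \eqref{eqn:SL2} and Proposition~\ref{prop:key}, an element $(\varphi,\rho)$ of $\Phi_\enh(G)$ lies in $X$ if and only if $(u_\varphi,\rho)$ is ordinary. Restricting $\cL$ to the representations with parameter $\varphi$, and taking the union over $\zeta\in\cZ$, we obtain the stated bijection. By \eqref{eqn:trivial}, the pair $(u_\varphi,1)$ is ordinary. Its central character is trivial, so it corresponds to a representation of $G^*$.
\end{proof}

\begin{remark}\label{rem:statement}
In \cite{Au}, the set \eqref{eqn:target} is written simply as $\fU^\ord_\enh(\cG_\varphi)$, although the proof there concerns only the pairs $(u_\varphi,\rho)$. The condition on $u$ cannot be omitted. For the trivial parameter of $\GL_2(F)$ we have $\cG_\varphi=\SL_2(\CC)$ and $S_\varphi=1$, so the compound packet has one element, whereas $\fU^\ord_\enh(\cG_\varphi)$ has two. The condition on $\zeta_\rho$ is vacuous when $\cZ=\Irr(Z)$, which is the convention needed to index $\Pi_\varphi$ by the whole of $\Irr(S_\varphi)$, as is done in \cite{Au}.
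\end{remark}

\subsection{Complements}\label{subsec:compl}
We keep the hypotheses of Theorem~\ref{thm:main}. The other unipotent classes of $\cG_\varphi$ appear when the restriction of the parameter to $\SL_2(\CC)$ varies.

\begin{cor}
Let $\varphi'$ run over the $G^\vee$-classes of $L$-parameters that agree with $\varphi$ on $W_F$. The non-singular representations in $\bigsqcup_{\varphi'}\Pi_{\varphi'}$ are in bijection with the set of all $(u,\rho)\in\fU^\ord_\enh(\cG_\varphi)$ such that $\zeta_\rho\in\cZ$.
\end{cor}

\begin{proof}
The classes of such $\varphi'$ are the conjugacy classes of algebraic homomorphisms from $\SL_2(\CC)$ to the reductive group $C:=\rZ_{G^\vee}(\varphi(W_F))$. By the theorems of Jacobson--Morozov and Kostant \cite[\S3.7]{CG}, the map $\varphi'\mapsto u_{\varphi'}$ identifies them with the unipotent classes of $C$. These are also the unipotent classes of $\cG_\varphi=\cG_{\varphi'}$, because the two groups map onto the same subgroup of $G^\vee_{\mathrm{ad}}$ with central diagonalizable kernels. Now apply Theorem~\ref{thm:main} to each $\varphi'$.
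\end{proof}

The last assertion of the theorem is the case $\zeta=1$ of the following criterion, which involves only the restriction of $\varphi$ to $W_F$.

\begin{cor}
The packet $\Pi_\varphi(G_\zeta)$ has a non-singular member if and only if $\zeta$ is trivial on $Z\cap\cG_\varphi^\circ$.
\end{cor}

\begin{proof}
Put $u:=u_\varphi$. The group $Z\cap\cG_\varphi^\circ$ acts trivially on $\cB_u$, hence on $V_u$. So $\zeta_\rho$ is trivial on it whenever $(u,\rho)$ is ordinary.

Conversely, suppose that $\zeta$ factors through $Z/(Z\cap\cG^\circ_\varphi)$. This is a central subgroup of the finite group $A_{\cG_\varphi}(u)/A_{\cG_\varphi^\circ}(u)$. Induce $\zeta$ to the latter group, and let $\rho$ be an irreducible constituent. Then $\zeta_\rho=\zeta$, and $(u,\rho)$ is ordinary by \eqref{eqn:trivial}.
\end{proof}

\begin{remark}
If the maps $\cL^\Ka_L$ are explicitly assumed to commute with unramified twists, then {\bf H3} can be dropped. In that case $\kappa$ induces a bijection $\fs\mapsto\fs^\vee$ from the non-singular inertial classes onto the inertial classes that are trivial on $\SL_2(\CC)$, as is noted in depth zero in \cite{SX}. The set $X$ is then the disjoint union of the images of the $\cL_G^\fs$, and the rest of the proof is unchanged.
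\end{remark}

\end{document}
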